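\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,cite}

\newcommand{\Bis}{\Gamma_c^h}
\newcommand{\skel}[1]{^{(#1)}}
\newcommand{\dom}{\boldsymbol d}
\newcommand{\ran}{\boldsymbol r}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}}

\numberwithin{equation}{section}

\title[Diagonal-preserving isomorphisms via supports]
{Diagonal-preserving isomorphisms of ample groupoid algebras via supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Steinberg says that a Hausdorff ample groupoid is determined by
its algebra and diagonal subalgebra over an indecomposable ring, provided that
densely many of the group rings coming from the interior of its isotropy have
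only trivial units. Earlier proofs rebuild the groupoid from a semigroup of
normalizers. We give a short proof that reads the groupoid isomorphism directly
off the supports of images of characteristic functions. It uses only basic
properties of groupoid algebras and Stone duality for Boolean spaces. It covers
gradings and ring isomorphisms, and the second ample groupoid may be arbitrary,
even non-Hausdorff.
\end{abstract}

\maketitle

\section{Introduction}

The algebra $R\mathscr G$ of an ample groupoid $\mathscr G$ over a commutative
ring $R$ was introduced in~\cite{St10,CFST} as an algebraic counterpart of the
groupoid $C^*$-algebra. Group rings and Leavitt path algebras are familiar
examples. The locally constant, compactly supported functions on the objects
form a commutative subalgebra, the diagonal, and one would like to know when an
isomorphism of algebras that matches up the diagonals forces the groupoids to
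be isomorphic. Some hypothesis is needed, as the complex group algebras of the
two groups of order $4$ already show.

The model for positive results is Renault's theorem~\cite{Renault} on the
reduced $C^*$-algebras of topologically principal groupoids. Over integral
domains, algebraic versions were obtained by Brown, Clark and an
Huef~\cite{BCH} for $*$-isomorphisms of Leavitt path algebras, and by Ara,
Bosa, Hazrat and Sims~\cite{ABHS} in the topologically principal case. Carlsen
and Rout~\cite{CR} handled groupoids for which densely many isotropy groups
have group rings with neither zero divisors nor non-trivial units.

Steinberg~\cite[Thm.~5.7]{St19} generalized all three. He takes $R$ to be
indecomposable, and asks that $RH_x$ have no non-trivial units for a dense set
of objects $x$, where $H_x$ is the group at $x$ in the interior of the isotropy
of the degree $1$ part of $\mathscr G$. A graded diagonal-preserving ring
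isomorphism $R\mathscr G\to R\mathscr G'$ then forces
$\mathscr G\cong\mathscr G'$. He proves the same under a weaker condition, the
local bisection hypothesis~\cite[Thm.~5.6]{St19}, and in an appendix he allows
$\mathscr G'$ to be non-Hausdorff~\cite[Thms.~A.3 and~A.4]{St19}.

His proof shows that the normalizer of the diagonal is an inverse semigroup,
passes to an idempotent-separating quotient, and recovers the groupoid as a
graded groupoid of germs. Two further arguments, with joins and with meets,
transfer the local bisection hypothesis and the Hausdorff property to
$\mathscr G'$. Later treatments work with ultrafilters of normalizers. Bice and
Clark~\cite{BC} do so using only the multiplicative structure, and Armstrong
et al.~\cite{ACC} treat twisted algebras; see also~\cite{CNV,BJK,BCLN}. These
papers construct a groupoid from abstract algebraic data, which is more than we
attempt.

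To compare two given groupoids, no such construction is required. Let
$\Psi\colon R\mathscr G'\to R\mathscr G$ be the inverse of the given
isomorphism, and use Stone duality to identify the object spaces. For an arrow
$\beta$ of $\mathscr G'$, choose a homogeneous compact local bisection $U$
containing it, and put
\[
 \psi(\beta)=\text{the arrow of }\supp\Psi(\chi_U)
 \text{ with the same domain as }\beta .
\]
The hypothesis on $\mathscr G$ is used once, to see that there is only one such
arrow. Then $\psi$ is a functor because $\Psi$ is multiplicative, it is
injective because $\Psi\inv$ preserves the diagonal, and it is surjective
because $\Psi$ is. This proves all four of the theorems just cited at once. We
use no inverse semigroup theory, germs or groupoids of ultrafilters, and no
property has to be transferred to $\mathscr G'$ beforehand.

Several ingredients are not new. For groups, this is the classical argument on
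trivial units~\cite[Chpt.~14, Thm.~3.1]{Passman}. The idea of translating an
element into a unit of $RH_x$ and appealing to density is
Steinberg's~\cite[Props.~4.9 and~4.11, Thm.~4.12]{St19}, and the spanning
argument behind surjectivity occurs in the proof of~\cite[Thm.~5.5]{St19}. The
closest work in outline is that of Komura~\cite{Komura}. He carries bisections
along a $*$-homomorphism into the $C^*$-algebra of an effective groupoid, and
obtains a groupoid homomorphism by way of inverse semigroups of slices and
groupoids of germs. Our contribution is the observation that it suffices to
study the elements $\Psi(\chi_U)$, whose supports are controlled by $U$ itself,
and that these supports already define the isomorphism.

Section~\ref{s:prelim} fixes terminology. Section~\ref{s:image} examines the
support of $\Psi(\chi_U)$, and Section~\ref{s:recons} constructs $\psi$ and
concludes with the main theorem. The last section, which is not needed for the
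theorem, uses $\psi$ to write down the diagonal-preserving algebra isomorphisms.

\section{Preliminaries}\label{s:prelim}

Throughout, $G$ is a discrete group and $R$ is a commutative ring with
$1\neq0$. We call $R$ \emph{indecomposable} if it has no idempotents besides
$0$ and $1$. A unit of a group ring $RH$ is \emph{trivial} if it equals $th$ for
some $t\in R^\times$ and $h\in H$.

\subsection{Ample groupoids}
A \emph{Boolean space} is a Hausdorff space whose compact open sets form a
basis. We need Stone duality~\cite{Stone} in the following form: an
intersection-preserving bijection from the compact open subsets of one Boolean
space onto those of another is given by $K\mapsto h(K)$ for a homeomorphism $h$.

For the standard facts below, see~\cite{Paterson,Exel}. We identify a groupoid
$\mathscr G$ with its set of arrows, and its objects $\mathscr G\skel0$ with
the identity arrows. The domain and range maps are $\dom$ and $\ran$. A
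topological groupoid is \emph{ample} if $\dom$ is a local homeomorphism and
$\mathscr G\skel0$ is Boolean; we do not require $\mathscr G$ to be Hausdorff.
In an ample groupoid, $\mathscr G\skel0$ is open, and so are $AB$ and $A\inv$
whenever $A$ and $B$ are open. A \emph{local bisection} is an open set on which
$\dom$ and $\ran$ are injective.

A \emph{$G$-grading} of $\mathscr G$ is a continuous functor $\mathscr G\to G$.
Its value at an arrow is the \emph{degree} of that arrow, and $\mathscr G_g$ is
the clopen set of arrows of degree $g$. We write $\Bis(\mathscr G)$ for the set
of compact local bisections that are \emph{homogeneous}, that is, contained in
some $\mathscr G_g$. It is a basis for the topology and is closed under
products and inverses. It contains the compact open sets of objects, and
$U\inv U=\dom(U)$ for each $U\in\Bis(\mathscr G)$.

Let $\mathscr H$ be the interior of the set of arrows $\alpha\in\mathscr G_1$
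with $\dom(\alpha)=\ran(\alpha)$. This is a subgroupoid containing every
object, and $H_x$ denotes the group of its arrows with domain $x$.

\subsection{Groupoid algebras}
The algebra $R\mathscr G$ of a $G$-graded ample groupoid is the $R$-span of the
characteristic functions $\chi_U$ with $U\in\Bis(\mathscr G)$, under the
convolution product
\[
 ff'(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)f'(\beta);
\]
see~\cite{St10}. The set $\supp f=\{\alpha\mid f(\alpha)\neq0\}$ contains only
finitely many arrows with any given domain. The formula for the product gives
\begin{equation}\label{eq:product}
 \chi_U\chi_V=\chi_{UV},\qquad \supp(ff')\subseteq(\supp f)(\supp f').
\end{equation}
It also shows that, for compact open sets of objects $K$ and $L$, the function
$\chi_Lf\chi_K$ agrees with $f$ on the arrows from $K$ to $L$ and vanishes
elsewhere.

The algebra is graded by letting $R\mathscr G_g$ consist of the elements
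supported in $\mathscr G_g$. The \emph{diagonal} $D(\mathscr G)$ is the span of
the $\chi_K$ with $K\subseteq\mathscr G\skel0$ compact open; its product is
pointwise. A ring isomorphism $\Phi\colon R\mathscr G\to R\mathscr G'$ is
\emph{diagonal-preserving} if $\Phi(D(\mathscr G))=D(\mathscr G')$, and
\emph{graded} if $\Phi(R\mathscr G_g)=R\mathscr G'_g$ for all $g$.

When $\mathscr G$ is Hausdorff, $R\mathscr G$ is the set of locally constant
functions with compact support. In that case supports are open, and every
element supported in $\mathscr G\skel0$ belongs to $D(\mathscr G)$.

\subsection{The hypotheses}
The following two conditions on a Hausdorff $G$-graded ample groupoid
$\mathscr G$ come from~\cite{St19}.
\begin{itemize}
\item[(U)] The objects $x$ for which $RH_x$ has only trivial units are dense
in $\mathscr G\skel0$.
\item[(B)] The set $\supp m$ is a local bisection whenever
$m\in R\mathscr G_g$ and $m'\in R\mathscr G_{g\inv}$ satisfy $mm'm=m$,
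$m'mm'=m'$ and
$mD(\mathscr G)m'\cup m'D(\mathscr G)m\subseteq D(\mathscr G)$.
\end{itemize}
Condition (B) is the \emph{local bisection hypothesis}. For indecomposable $R$
it is a consequence of (U) by~\cite[Thm.~4.12]{St19}, but we make no use of
this fact.

\section{The image of a local bisection}\label{s:image}

In this section and the next, $R$ is indecomposable, $\mathscr G$ and
$\mathscr G'$ are $G$-graded ample groupoids, and $\mathscr G$ is Hausdorff and
satisfies (U) or (B). We fix a graded diagonal-preserving ring isomorphism
\[
 \Psi\colon R\mathscr G'\to R\mathscr G .
\]

As $R$ is indecomposable, the idempotents of either diagonal are precisely the
characteristic functions of compact open sets of objects. So $\Psi$ induces an
intersection-preserving bijection between these sets. By Stone duality we may
regard $\mathscr G$ and $\mathscr G'$ as having the same object space $X$, in
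such a way that $\Psi(\chi_K)=\chi_K$ for all compact open $K\subseteq X$. Call
two arrows, each from either groupoid, \emph{parallel} if they have the same
domain, range and degree.

For $U\in\Bis(\mathscr G')$, consider the open subset
\[
 S(U)=\supp\Psi(\chi_U)
\]
of $\mathscr G$. By \eqref{eq:product} and our identification of the objects,
\begin{equation}\label{eq:S}
 S(UV)\subseteq S(U)S(V),\qquad S(K)=K
\end{equation}
for $U,V\in\Bis(\mathscr G')$ and compact open $K\subseteq X$.

\begin{Prop}\label{p:parallel}
If $U\in\Bis(\mathscr G')$, then every arrow of $S(U)$ is parallel to an arrow
of $U$.
\end{Prop}
\begin{proof}
Let $\alpha\colon x\to y$ lie in $S(U)$. For compact open neighborhoods $K$ of
$x$ and $L$ of $y$ in $X$, the function
$\Psi(\chi_{LUK})=\chi_L\Psi(\chi_U)\chi_K$ is non-zero at $\alpha$, and so
$LUK\neq\emptyset$. Hence $(x,y)$ is in the closure of
$\{(\dom(\beta),\ran(\beta))\mid\beta\in U\}$. This set is compact, and
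therefore closed in $X\times X$. Thus $U$ contains an arrow from $x$ to $y$. It
has the same degree as $\alpha$ because $\Psi$ is graded.
\end{proof}

The next proposition is the only place where (U) or (B) is needed.

\begin{Prop}\label{p:unique}
If $U\in\Bis(\mathscr G')$, then $\dom$ maps $S(U)$ bijectively onto $\dom(U)$.
\end{Prop}
\begin{proof}
Proposition~\ref{p:parallel} gives $\dom(S(U))\subseteq\dom(U)$. The reverse
inclusion holds because $\dom(U)=S(U\inv U)\subseteq S(U\inv)S(U)$ by
\eqref{eq:S}. It remains to prove injectivity. Put $m=\Psi(\chi_U)$ and
$m'=\Psi(\chi_{U\inv})$.

The pair $\chi_U,\chi_{U\inv}$ satisfies the relations listed in (B), taken in
$R\mathscr G'$, and hence $m,m'$ satisfy them in $R\mathscr G$. So we are done
if (B) holds.

Assume (U), and suppose that two distinct arrows of $S(U)$ have the same
domain. Since $\mathscr G$ is Hausdorff, they have disjoint open neighborhoods
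$W_1,W_2\subseteq S(U)$. The open set $\dom(W_1)\cap\dom(W_2)$ is non-empty, so
it contains an object $x$ for which $RH_x$ has only trivial units. At least two
arrows of $S(U)$ have domain $x$. Let $y$ be the range of the unique arrow of
$U$ with domain $x$, and form the finite formal sums
\[
 a=\sum_{\dom(\gamma)=x}m(\gamma)\,\gamma,\qquad
 b=\sum_{\dom(\gamma)=y}m'(\gamma)\,\gamma .
\]
By Proposition~\ref{p:parallel}, the arrows occurring in $a$ go from $x$ to
$y$, and those occurring in $b$ go from $y$ to $x$. Multiply such sums by
extending composition bilinearly. Evaluating $m'm=\chi_{\dom(U)}$ on the arrows
with domain $x$ gives $ba=x$, and evaluating $mm'=\chi_{\ran(U)}$ on the arrows
with domain $y$ gives $ab=y$. So, for a fixed arrow $\alpha$ occurring in $a$,
\[
 (b\alpha)(\alpha\inv a)=x=(\alpha\inv a)(b\alpha).
\]

The arrows occurring in $\alpha\inv a$ and $b\alpha$ have domain $x$ and lie in
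the open set $S(U)\inv S(U)\cup S(U\inv)S(U)$. By
Proposition~\ref{p:parallel}, each arrow of this set is parallel to an arrow of
$U\inv U$, that is, to an identity. The set is therefore contained in
$\mathscr H$. Thus $\alpha\inv a$ and $b\alpha$ are mutually inverse elements
of $RH_x$. But $\alpha\inv a$, like $a$, has at least two terms, contrary to
the choice of $x$.
\end{proof}

\section{Reconstructing the groupoid}\label{s:recons}

For $\beta\in\mathscr G'$, choose $U\in\Bis(\mathscr G')$ containing $\beta$,
and let $\psi(\beta)$ be the unique arrow of $S(U)$ with domain $\dom(\beta)$.
This does not depend on $U$. Indeed, any two choices contain a third, and if
$\beta\in V\subseteq U$, then $V=U\dom(V)$, whence $S(V)\subseteq S(U)$ by
\eqref{eq:S}.

\begin{Prop}\label{p:iso}
The map $\psi\colon\mathscr G'\to\mathscr G$ is an isomorphism of $G$-graded
topological groupoids, and $\psi(U)=S(U)$ for all $U\in\Bis(\mathscr G')$.
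\end{Prop}
\begin{proof}
By Proposition~\ref{p:unique}, the local homeomorphism $\dom$ maps the open set
$S(U)$ homeomorphically onto $\dom(U)$. Hence
$\psi|_U=(\dom|_{S(U)})\inv\circ\dom|_U$ is a homeomorphism from $U$ onto
$S(U)$, and $\psi$ is a local homeomorphism. By Proposition~\ref{p:parallel},
$\psi(\beta)$ is parallel to $\beta$, so $\psi$ preserves domains, ranges and
degrees. It fixes identities because $S(K)=K$.

Let $\beta\in U$ and $\gamma\in V$ be composable, where
$U,V\in\Bis(\mathscr G')$. Then
$\psi(\beta\gamma)\in S(UV)\subseteq S(U)S(V)$, say
$\psi(\beta\gamma)=\alpha_1\alpha_2$ with $\alpha_1\in S(U)$ and
$\alpha_2\in S(V)$. As $\dom(\alpha_2)=\dom(\gamma)$, we have
$\alpha_2=\psi(\gamma)$. Then $\dom(\alpha_1)=\ran(\gamma)=\dom(\beta)$, and so
$\alpha_1=\psi(\beta)$. Thus $\psi$ is a functor.

For injectivity, suppose that $\psi(\beta)=\psi(\gamma)$. Then
$\delta=\beta\inv\gamma$ is defined and lies in the open set $\psi\inv(X)$.
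Choose $U\in\Bis(\mathscr G')$ with $\delta\in U\subseteq\psi\inv(X)$. Then
$S(U)=\psi(U)\subseteq X$, so $\Psi(\chi_U)\in D(\mathscr G)$ and hence
$\chi_U\in D(\mathscr G')$. Therefore $\delta$ is an identity and
$\beta=\gamma$.

For surjectivity, note that $R\mathscr G'$ is generated additively by the
elements $t\chi_U=\chi_U(t\chi_{\dom(U)})$ with $t\in R$ and
$U\in\Bis(\mathscr G')$. As $\Psi(t\chi_{\dom(U)})$ is diagonal,
\eqref{eq:product} shows that $\Psi(t\chi_U)$ is supported in $S(U)=\psi(U)$.
Since $\Psi$ is onto, every element of $R\mathscr G$ is supported in
$\psi(\mathscr G')$. But each arrow of $\mathscr G$ lies in the support of some
element of $R\mathscr G$, so $\psi$ is onto.
\end{proof}

We have arrived at the main theorem. It comprises Theorems~5.6, 5.7, A.3
and~A.4 of~\cite{St19}.

\begin{Thm}[Steinberg]\label{t:main}
Suppose that $R$ is indecomposable and that $\mathscr G$ is a Hausdorff
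$G$-graded ample groupoid satisfying \textup{(U)} or \textup{(B)}. For any
$G$-graded ample groupoid $\mathscr G'$, Hausdorff or not, these conditions are
equivalent.
\begin{enumerate}
\item $\mathscr G$ and $\mathscr G'$ are isomorphic as $G$-graded topological
groupoids.
\item Some $R$-algebra isomorphism $R\mathscr G\to R\mathscr G'$ is graded and
diagonal-preserving.
\item Some ring isomorphism $R\mathscr G\to R\mathscr G'$ is graded and
diagonal-preserving.
\end{enumerate}
\end{Thm}
\begin{proof}
A graded isomorphism $\psi\colon\mathscr G'\to\mathscr G$ yields the map
$f\mapsto f\circ\psi$, which is as required in (2), and (2) is a special case
of (3). Given an isomorphism $\Phi$ as in (3), apply Proposition~\ref{p:iso}
with $\Psi=\Phi\inv$ to obtain (1).
\end{proof}

\begin{Rmk}
The invariance of the local bisection hypothesis~\cite[Thm.~5.5]{St19} and the
Hausdorff property of $\mathscr G'$, which are steps in the original proof, now
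follow from the conclusion. Also, we never used that the two algebras have the
same coefficients. So (3) still implies (1) if $R\mathscr G'$ is replaced by
$R'\mathscr G'$ for any indecomposable commutative ring $R'$ with $1\neq 0$.
\end{Rmk}

\section{An application to the form of an isomorphism}

Since $\psi$ is explicit, the proof also describes the isomorphisms in (2).
Results of this kind are due to Cordeiro~\cite{Cordeiro} for groupoid algebras,
and appear in~\cite{Komura} for $C^*$-algebras; we record the short derivation
that is available here. A dot denotes the pointwise product, and $R^\times$ is
given the discrete topology.

\begin{Cor}
Under the assumptions of Theorem~\ref{t:main}, every graded
diagonal-preserving $R$-algebra isomorphism
$\Phi\colon R\mathscr G\to R\mathscr G'$ has the form
$\Phi(f)=\lambda\cdot(f\circ\psi)$, where $\psi\colon\mathscr G'\to\mathscr G$
is a graded isomorphism and $\lambda\colon\mathscr G'\to R^\times$ is a
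continuous functor.
\end{Cor}
\begin{proof}
Let $\Psi=\Phi\inv$ and take $\psi$ from Proposition~\ref{p:iso}. For
$\beta\in U\in\Bis(\mathscr G')$, put
$\mu(\beta)=\Psi(\chi_U)(\psi(\beta))$. This is independent of $U$, because
$\Psi(\chi_V)=\Psi(\chi_U)\chi_{\dom(V)}$ when $V\subseteq U$. The function
$\mu$ is locally constant and equals $1$ on $X$. For composable $\beta\in U$
and $\gamma\in V$, we saw that $\psi(\beta)\psi(\gamma)$ is the only
factorization of $\psi(\beta\gamma)$ with factors in $S(U)$ and $S(V)$. Hence
$\mu(\beta\gamma)=\mu(\beta)\mu(\gamma)$, and $\mu$ is a continuous functor to
$R^\times$. As $\psi$ is a bijection taking $U$ onto $S(U)$, the equality
$\Psi(f')\circ\psi=\mu\cdot f'$ holds for $f'=\chi_U$, and so for all
$f'\in R\mathscr G'$ by linearity. Now take $f'=\Phi(f)$ and
$\lambda(\beta)=\mu(\beta)\inv$.
\end{proof}

\end{document}
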